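\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}

\title{The entropy of network ensembles with arbitrary degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entropy of the ensemble of simple networks with a given number of links between every pair of degrees, for every feasible choice of these numbers. The entropy is the sum of one binomial term for each pair of degrees and one explicit term for each node, up to an error $O(Q\ln L)$. Here $L$ is the number of links and $Q\le 2\sqrt L$ is the number of distinct degrees. Nothing is assumed about the density or the size of the hubs, and the order of the error is attained. The same formula holds for any partition of the nodes into $Q$ classes of constant degree. By summation it also gives the entropy of scale-free ensembles with given nearest neighbor connectivity or community structure, without a structural cutoff. We recover the Gaussian and Poisson formulas as limits, with error bounds, and we show that both can be wrong by an extensive amount in the presence of hubs.
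\end{abstract}

\maketitle

\section{Introduction}

A real network is usually compared with random networks that share some of its features, such as the degrees, the correlations between the degrees of linked nodes, or a division into communities. The logarithm of the number of networks with the chosen features is the entropy of a microcanonical ensemble, and it measures how much these features reveal. Bianconi \cite{B} proposed to compute it by a saddle point with Gaussian corrections, whenever the number of constraints is at most proportional to the number $N$ of nodes. That calculation gives no control of the error.

Later studies replaced the Gaussian factors by Poisson factors in sparse networks \cite{BCP,Annibale} and obtained low-density expansions for block models \cite{Peixoto}. Rigorous results with accuracy $o(N)$ exist for locally convergent sparse networks \cite{BC}, and for a fixed number of modules with degrees $o(\sqrt N)$ \cite{GHR}. When only the degrees are fixed, asymptotic formulas are known for nearly regular \cite{MW,LW}, tame dense \cite{BH} and some heavy-tailed sequences \cite{GW}. For unrestricted sequences, recent comparisons with directed graphs lose factors exponential in $N$ \cite{Mehrdad}.

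Degree correlations are fully described by the joint degree matrix, which lists the number of links between each pair of degrees. It is known which matrices can be realized \cite{JDM}, how to sample realizations with two distinct degrees \cite{AK}, and how to count them recursively at bounded degree \cite{Exact}. We know of no earlier formula for their entropy that is valid for general matrices.

In this paper we prove such a formula. In a sparse network its error is $O(\sqrt N\ln N)$, although the correlations can add an extensive number of constraints and the hubs can have degrees of order $N$. We first state the formula and study the contribution of a single node. We then impose the degrees one class at a time, and extend the result to other ensembles of Ref.~\cite{B}. Finally we determine when the Gaussian and Poisson formulas hold.

The formula is of Bethe type. Its lower bound rests on an inequality of Gurvits \cite{Gurvits}, whose relation to the Bethe approximation is explained in \cite{SV}. The upper bound reveals a matrix row by row, in the spirit of \cite{Rad}, and uses the negative dependence of stable polynomials \cite{BBL}. Links inside a class are handled with the theorems of Liebenau and Wormald \cite{LW} and of Janson \cite{Janson}.

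\section{Statistical mechanics of networks with classes of nodes}

We divide $N$ labeled nodes into classes $V_1,\dots,V_Q$ of sizes $n_q\ge1$. We consider the simple networks in which
\begin{itemize}
\item[{\it i)}] every node of $V_q$ has degree $k_q$;
\item[{\it ii)}] there are $A_{qq'}=A_{q'q}$ links between $V_q$ and $V_{q'}$, and $A_{qq}$ links inside $V_q$.
\end{itemize}
Their number is $Z(A)$, and the entropy is $N\Sigma=\ln Z(A)$. This is the community ensemble of Ref.~\cite{B} for communities of constant degree. If the $k_q$ are distinct, $A$ is the joint degree matrix. In that case, ignoring isolated nodes, $Q(Q+1)/2\le 2L$ and so $Q\le2\sqrt L$.

The numbers of available pairs are $M_{qq'}=n_qn_{q'}$ for $q\ne q'$ and $M_{qq}=\binom{n_q}2$. An integer table $A$ is {\em admissible} if it satisfies the necessary conditions
\be
0\le A_{qq'}\le M_{qq'},\qquad 2A_{qq}+\sum_{q'\neq q}A_{qq'}=n_qk_q .
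\ee
In the canonical ensemble the link probabilities are $p_{qq'}=A_{qq'}/M_{qq'}$. Let $p^q\in[0,1]^{N-1}$ list the probabilities of the links from one node of $V_q$ to all other nodes. Its entries sum to $k_q$.

For any $p\in[0,1]^m$ with integer sum $k$, let $H(p)$ be the largest entropy of a random $k$-subset of $\{1,\dots,m\}$ with inclusion probabilities $p_j$. By convex duality,
\be
H(p)=\inf_{x>0}\Big[\ln e_k(x)-\sum_jp_j\ln x_j\Big],
\label{H}
\ee
where $e_k$ is the elementary symmetric polynomial of degree $k$. With $h(t)=-t\ln t-(1-t)\ln(1-t)$, we define
\be
\Psi(p)=H(p)-\sum_jh(p_j),\qquad \sigma^2(p)=\sum_jp_j(1-p_j).
\ee
Thus $-\Psi$ is the entropy that one node loses when its degree is fixed and its link probabilities are kept. For $p=p^q$ the fields $x_j$ can be taken constant on each class. So $\Psi(p^q)$ is given by a convex minimization in at most $Q$ variables $\ln x_j$.

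Our formula for the entropy is
\be
S(A)=\sum_{q\le q'}\ln\binom{M_{qq'}}{A_{qq'}}+\sum_qn_q\Psi(p^q).
\label{S}
\ee
Throughout, $C$ denotes an absolute constant that may change from line to line, and $a\asymp b$ means $b/C\le a\le Cb$.

\medskip\noindent{\bf Theorem.} {\em For every admissible table,
\be
|\ln Z(A)-S(A)|\le C\sum_q\ln(1+n_qk_q)\le CQ\ln(1+2L).
\label{main}
\ee
If there are no links inside the classes, then also $Z(A)\ge e^{S(A)}$.}

\section{The entropy of a single node}

Coordinates of $p$ equal to $0$ or $1$ can be deleted without changing $\Psi$ or $\sigma^2$. Derivatives are taken in the remaining coordinates, along directions of zero sum.

We use standard facts on exponential families \cite{CDL}. The function $H$ is continuous. The optimal subset, written as a $0/1$ vector $X$, has the {\em conditional Poisson law} $\P(X)\propto\prod_jx_j^{X_j}$ on subsets of size $k$. Moreover $\nabla H=-\ln x$ and $D^2H=-\Gamma^{-1}$, where $\Gamma$ is the covariance matrix of $X$.

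Put $s_j=p_j(1-p_j)$ and $w_{ij}=-\Gamma_{ij}$ for $i\ne j$. Newton's inequality $e_t^2\ge e_{t-1}e_{t+1}$ has two consequences. First, $w_{ij}\ge0$. Second, at fixed $x$ each inclusion probability increases with the size, so the vectors of inclusion probabilities for sizes $t$ and $t'$ are at $\ell^1$ distance $|t-t'|$.

Any $0/1$ vector with constant sum and nonpositive covariances satisfies $\sum_{j\ne i}w_{ij}=s_i$, and hence
\be
\Var\Big(\sum_ju_jX_j\Big)=\sum_{i<j}w_{ij}(u_i-u_j)^2\le\frac{\sigma^2}2(\max u-\min u)^2 .
\label{var}
\ee

\medskip\noindent{\bf Lemma 1.} {\em With $\sigma^2=\sigma^2(p)$:
\begin{itemize}
\item[(a)] $-C\ln(1+k)\le\Psi(p)\le0$;
\item[(b)] $\kappa_{ij}:=w_{ij}/(s_is_j)\le12/\sigma^2$;
\item[(c)] $D^2\Psi(v,v)\le6\|v\|_1^2/\sigma^2$ if $\sum_jv_j=0$;
\item[(d)] $0\le(\partial_i-\partial_j)\Psi\le12(p_i-p_j)/\sigma^2$ if $p_i\ge p_j$.
\end{itemize}}

Part (b) is a non-asymptotic bound corresponding to H\'ajek's approximation $\kappa_{ij}\simeq1/\sigma^2$ \cite{Hajek}. For spectral bounds on $\Gamma$ see \cite{CC}.

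\medskip\noindent{\em Proof.} (a) Subadditivity of entropy gives $\Psi\le0$. Rescale the optimal fields so that independent Bernoulli variables with means $\pi_j=x_j/(1+x_j)$ have a sum $T$ of mean $k$. Then
\be
\Psi(p)=\ln\P(T=k)+\sum_j\Big[p_j\ln\frac{p_j}{\pi_j}+(1-p_j)\ln\frac{1-p_j}{1-\pi_j}\Big]\ge\ln\P(T=k).
\label{tilt}
\ee
An integer mean of a Bernoulli sum is its mode \cite{Pitman}. Chebyshev's inequality therefore gives $\P(T=k)\ge1/(C\sqrt{1+\Var\,T})$, and $\Var\,T\le k$.

(b) Let $P_{00},P_{01},P_{10},P_{11}$ be the joint law of $(X_i,X_j)$. Since $P_{11}=p_ip_j-w_{ij}$ and $P_{00}=(1-p_i)(1-p_j)-w_{ij}$, we have $\kappa_{ij}\le4$ when $p_i,p_j$ lie on the same side of $1/2$. We also always have $\kappa_{ij}\le1/\max(s_i,s_j)$. We may thus assume that $s_i,s_j<\sigma^2/12$, and that either $\sigma^2>3$ or $p_i,p_j$ lie on opposite sides of $1/2$.

Given $X_i+X_j=1$, the other coordinates have a conditional Poisson law of size $k-1$. Let $\tilde\sigma^2$ be the sum of their conditional variances. This conditioning moves their means by at most $\P(X_i+X_j\ne1)$ in $\ell^1$, so
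\be
\tilde\sigma^2\ge\sigma^2-s_i-s_j-\P(X_i+X_j\ne1)\ge\sigma^2/2 .
\ee
The last step is immediate if $\sigma^2>3$. For opposite sides it follows from $\P(X_i+X_j\ne1)\le2(s_i+s_j)$.

Draw two independent subsets from this law of size $k-1$, and let $2Y$ be the size of their symmetric difference. Then $\E Y=\tilde\sigma^2$. Conditioning on one subset and applying (\ref{var}) twice gives $\Var\,Y\le\tilde\sigma^2$.

Let $a_t$ be the elementary symmetric polynomial of degree $k-t$ in the fields other than $x_i,x_j$. Group pairs of subsets by union and intersection, and use $\binom{2Y}{Y+1}=\frac Y{Y+1}\binom{2Y}Y$. Together with the Cauchy--Schwarz inequality this gives
\be
\frac{P_{00}P_{11}}{P_{01}P_{10}}=\frac{a_0a_2}{a_1^2}=\E\frac Y{Y+1}\ge\frac{(\E Y)^2}{\E[Y(Y+1)]}\ge\frac1{1+2/\tilde\sigma^2}.
\ee
Finally $w_{ij}=P_{01}P_{10}-P_{00}P_{11}$ and $s_is_j\ge P_{00}P_{11}$. Hence $\kappa_{ij}\le2/\tilde\sigma^2\le4/\sigma^2$.

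(c) Use $v\cdot\Gamma^{-1}v\ge2u\cdot v-u\cdot\Gamma u$ with $u_j=v_j/s_j$. This yields
\be
D^2\Psi(v,v)=\sum_j\frac{v_j^2}{s_j}-v\cdot\Gamma^{-1}v\le-\sum_{i\ne j}\kappa_{ij}v_iv_j .
\ee
Only pairs of opposite sign contribute positively. The positive and negative parts of $v$ each have mass $\|v\|_1/2$, so (c) follows from (b).

(d) Since $x_i/x_j=P_{10}/P_{01}$,
\be
(\partial_i-\partial_j)\Psi=\ln\Big(1+\frac{w_{ij}}{p_j(1-p_i)}\Big)-\ln\Big(1+\frac{w_{ij}}{p_i(1-p_j)}\Big).
\ee
This lies between $0$ and $\kappa_{ij}(p_i-p_j)$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\em Divide the coordinates into groups, and let $\bar p$ be obtained from $p$ by averaging in each group. Then
\be
0\le\Psi(p)-\Psi(\bar p)\le C\ln(1+k)\,\frac{\|p-\bar p\|_2^2}{\sigma^2(\bar p)}.
\ee
(If $\sigma^2(\bar p)=0$, then $p=\bar p$.)}

\medskip\noindent{\em Proof.} Put $v=p-\bar p$, which sums to zero in each group $B$. By Lemma 1(d),
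\be
\frac d{dt}\Psi(\bar p+tv)=\sum_B\frac1{|B|}\sum_{i<j\in B}(v_i-v_j)(\partial_i-\partial_j)\Psi
\in\Big[0,\frac{12\,t\|v\|_2^2}{\sigma^2(\bar p)-t^2\|v\|_2^2}\Big].
\ee
Integration gives the lower bound, and also the upper bound when $\|v\|_2^2\le\sigma^2(\bar p)/2$. Otherwise the upper bound follows from Lemma 1(a). \hfill$\square$

\section{Undirected simple networks}

\subsection{The entropy of a bipartite ensemble with one regular side}

Consider a $0/1$ matrix with $n$ rows and $m$ independent columns. Column $j$ is uniform among the columns with $c_j$ ones, and $\sum_jc_j=nk$. Let $\phi(c)$ be the probability that every row has sum $k$.

\medskip\noindent{\bf Lemma 3.} {\em For every such $c$,
\be
n\Psi(c/n)\le\ln\phi(c)\le n\Psi(c/n)+C\ln(1+nk).
\ee}

\noindent{\em Proof.} A real polynomial is stable if it does not vanish when all variables lie in the open upper half plane. Gurvits's inequality \cite{Gurvits} states that a stable polynomial $F$ with nonnegative coefficients and degree at most $n$ in each variable satisfies
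\be
[x^c]F\ge\prod_j\binom n{c_j}e^{-nh(c_j/n)}\;\inf_{x>0}\frac{F(x)}{x^c}.
\ee
The polynomial $F=e_k^n$ is stable, and $[x^c]F=\phi(c)\prod_j\binom n{c_j}$. With (\ref{H}) this gives the lower bound.

{\em Reduction of the upper bound.} Take a uniform matrix with row sums $k$ and column sums $c$, and let $p^{[r]}$ be the average of its first $r$ rows. Given the later rows, row $r$ has mean $p^{[r]}$ by symmetry. The chain rule thus bounds the entropy of the matrix by $\sum_r\E H(p^{[r]})$. Each column is marginally uniform, so the chain rule also gives $\ln\binom n{c_j}=\sum_r\E h(p_j^{[r]})$. Therefore
\be
\ln\phi(c)\le\sum_{r=1}^n\E\Psi(p^{[r]}).
\label{chain}
\ee
We claim that for $r\ge9$
\be
\E\big[\Psi(p^{[r-1]})\,\big|\,p^{[r]}\big]\le\Psi(p^{[r]})+\frac C{(r-1)^2}.
\label{step}
\ee
Since $p^{[n]}=c/n$, this implies $\E\Psi(p^{[r]})\le\Psi(c/n)+C/r$ for $r\ge8$. For $r\le7$, Lemma 1(a) gives $\Psi(p^{[r]})\le\Psi(c/n)+C\ln(1+k)$. Summing in (\ref{chain}) proves the lemma, so only (\ref{step}) remains.

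{\em Negative correlation in a row.} Fix $p=p^{[r]}$ and write $\sigma^2=\sigma^2(p)$, which we may assume positive. Let $X$ be row $r$. Its generating polynomial is proportional to
\be
G(z)=[y^{rp}]\;e_k(y)^{r-1}\prod_j(1+z_jy_j).
\ee
Each factor $1-z_jy_j$ is stable. Differentiation and setting a variable to zero preserve stability, unless the result vanishes identically. So $G(-z)$ is stable, and by homogeneity so is $G$. The entries of $X$ therefore have nonpositive covariances, also after conditioning on any of them \cite{BBL}.

Reveal the entries of $X$ in order. Let ${\cal F}_j$ denote the knowledge of $X_1,\dots,X_j$, and set
\be
\mu_j=\E[X_j|{\cal F}_{j-1}],\qquad u^j=\frac{rp-\E[X|{\cal F}_j]}{r-1}.
\ee
Then $u^j$ is a martingale from $u^0=p$ to $u^m=p^{[r-1]}$. Negative correlation and the fixed row sum give
\be
\|u^j-u^{j-1}\|_1=2|X_j-\mu_j|/(r-1).
\ee
By concavity, $\sigma^2(u+tv)\ge(1-t)\sigma^2(u)$ whenever $u+v\in[0,1]^m$. Taylor's formula with integral remainder and Lemma 1(c) then give
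\be
\Psi(u+v)\le\Psi(u)+\nabla\Psi(u)\cdot v+6\|v\|_1^2/\sigma^2(u).
\ee
Coordinates of the martingale that have reached $0$ or $1$ no longer move, so this applies at every step. We obtain
\be
\E\Psi(p^{[r-1]})-\Psi(p)\le\frac{24}{(r-1)^2}\,\E\sum_j\frac{\mu_j(1-\mu_j)}{\sigma^2(u^{j-1})},
\label{qv}
\ee
where terms with $\mu_j\in\{0,1\}$ are omitted.

{\em Bounding the sum.} Let $\tau$ be the first $j$ with $\sigma^2(u^j)<\sigma^2/2$, and $\tau=\infty$ if there is none. Since $\E\,\mu_j(1-\mu_j)\le p_j(1-p_j)$, the terms with $j\le\tau$ contribute at most $2$ to the expectation in (\ref{qv}).

For the other terms, note that at most one $r$-row matrix with the given margins has its first $r-1$ rows identical. Indeed, its last row is determined by the column sums modulo $r-1$. Every other matrix has $\sigma^2(p^{[r-1]})\ge2(r-2)/(r-1)^2$, because two different rows with equal sums differ in at least two columns. If $0<\mu_j<1$, at least two equally likely matrices are compatible with ${\cal F}_{j-1}$. By concavity,
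\be
\sigma^2(u^{j-1})\ge\E[\sigma^2(p^{[r-1]})|{\cal F}_{j-1}]\ge\frac1{2(r-1)}.
\label{floor}
\ee

Now put $R=\|X-p\|_1=k+\sum_j(1-2p_j)X_j$. It has mean $2\sigma^2$, and variance at most $2\sigma^2$ by (\ref{var}). On the event $\tau<\infty$ write $R_\tau=\E[R|{\cal F}_\tau]$. Then
\be
\E\Big[\sum_{j>\tau}\mu_j(1-\mu_j)\Big|{\cal F}_\tau\Big]\le\sum_j\Var(X_j|{\cal F}_\tau)\le R_\tau .
\ee
On the same event $\sigma^2/2<\|u^\tau-p\|_1\le R_\tau/(r-1)$, so $R_\tau>(r-1)\sigma^2/2\ge4\sigma^2$. It follows that
\be
\E[R_\tau;\tau<\infty]\le\frac{8\,\E[(R_\tau-2\sigma^2)^2;\tau<\infty]}{(r-1)\sigma^2}\le\frac{16}{r-1}.
\ee
By (\ref{floor}), the terms with $j>\tau$ contribute at most $32$. This proves (\ref{step}). \hfill$\square$

\subsection{The links inside a class}

We use an {\em exchange} between two nodes of the same class, a move familiar from the study of joint degree matrices \cite{JDM}. Let $U$ be the set of other nodes linked to exactly one of the two. Give each element of $U$ the sign $+1$ or $-1$, according to which one it is linked to. Changing signs preserves the table $A$ and the degrees of all other nodes.

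Condition a uniform ensemble on everything except these signs. If the two degrees are free, the signs are independent and fair. If the two degrees are prescribed and equal, the signs are uniform subject to having sum zero. In both cases the sum $\xi$ of $y$ specified signs satisfies \cite{Hoeffding}
\be
\E\xi^2\le y,\qquad\P(|\xi|>t)\le2e^{-t^2/(2y)}.
\label{signs}
\ee
The same applies to two rows or two columns of a random matrix.

Consider a class of $n$ nodes whose internal links form a uniform graph with $\ell$ links. Each outside node $j$ is linked independently to a uniform set of $c_j$ nodes of the class, and $2\ell+\sum_jc_j=nk$. Let $f(c)$ be the probability that all $n$ nodes have degree $k$.

Let $g(c)$ be the same probability when the internal graph is replaced by a uniform $n\times(n-1)$ binary matrix with $2\ell$ ones, whose row sums serve as internal degrees. If $c'$ denotes the column sums of this auxiliary matrix, then
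\be
g(c)=\E\,\phi(c,c')>0.
\label{g}
\ee

\medskip\noindent{\bf Lemma 4.} {\em We always have $f(c)\ge(1+nk)^{-n}$. There is an absolute $n_0$ such that $f(c)\asymp g(c)$ for $n\ge n_0$. If $\ell=0$, then $f=g$.}

\medskip\noindent{\em Proof.} A sum of independent fair signs is symmetric and unimodal. By the exchange, moving one unit of degree from a node to another whose degree is smaller by at least two cannot lower the probability of the degree vector. The constant vector is thus the most likely of at most $(1+nk)^n$ vectors. This proves the first statement, and the last one is clear.

For the comparison, write $d_i$ for the internal degrees and $d=2\ell/n$ for their mean. By taking complements we may assume $0<d\le(n-1)/2$. Let $P_G$ be the law of ${\bf d}=(d_i)$ in the graph, and let
\be
P_B({\bf d})=\binom{n(n-1)}{2\ell}^{-1}\prod_i\binom{n-1}{d_i}
\ee
be its law in the matrix. Then $f=\sum_{\bf d}P_G({\bf d})W({\bf d})$ and $g=\sum_{\bf d}P_B({\bf d})W({\bf d})$, where $W({\bf d})$ is the probability that the external degrees are $k-d_i$. It suffices to find a set of vectors that carries half of each sum and on which $P_G\asymp P_B$.

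Condition either model on all total degrees being $k$. In the exchange between $i$ and $i'$, the difference $d_i-d_{i'}$ is a sum of $y\le d_i+d_{i'}$ signs. Summing the first bound of (\ref{signs}) over pairs gives
\be
\E\sum_i(d_i-d)^2\le nd,\qquad\text{equivalently}\qquad\E\sum_id_i(d_i-1)\le nd^2 .
\label{mom}
\ee
The second bound shows that, with probability at least $1-1/n$, all pairs satisfy $(d_i-d_{i'})^2\le6(d_i+d_{i'})\ln n$. On this event $|\sqrt{d_i}-\sqrt d|\le\sqrt{6\ln n}$ for all $i$.

{\em Case $d>1$.} For $n\ge4$, half of each sum comes from vectors with
\be
\sum_i(d_i-d)^2\le4nd,\qquad\max_i|d_i-d|\le2\sqrt{6d\ln n}+6\ln n .
\label{typ}
\ee
Liebenau and Wormald \cite{LW}, completing a conjecture of McKay and Wormald \cite{MW}, proved the following for some $\epsilon>0$. If $d\le(n-1)/2$, $nd\to\infty$, $\sum_id_i$ is even and $\max_i|d_i-d|=o(n^\epsilon\sqrt d)$, then uniformly
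\be
\frac{P_G({\bf d})}{P_B({\bf d})}\sim\exp\Bigg[\frac14-\frac14\bigg(\frac{\sum_i(d_i-d)^2}{d(n-1-d)}\bigg)^2\Bigg].
\label{LW}
\ee
Under (\ref{typ}) these hypotheses hold and the exponent is bounded.

{\em Case $d\le1$.} By (\ref{mom}), half of each sum comes from vectors with $\sum_id_i(d_i-1)\le4nd^2$. These satisfy $\sum_id_i^2\le10\ell\le5n$. Let $\Pi$ be the probability that a uniform pairing of half-edges with degrees ${\bf d}$ is simple. Counting pairings gives, for large $n$,
\be
\frac{P_G({\bf d})}{P_B({\bf d})}=\Pi\;\frac{\prod_{t=0}^{\ell-1}[n(n-1)-2t-1]}{\prod_i(n-1)(n-2)\cdots(n-d_i)}\asymp\Pi .
\ee
Janson \cite{Janson} proved that $\Pi$ is bounded away from zero when $\ell\to\infty$ and $\sum_id_i^2=O(\ell)$. So $\Pi\asymp1$ for $\ell$ larger than an absolute $\ell_0$. If $\ell\le\ell_0$ and $n$ is large, then $4nd^2=16\ell^2/n<1$, all $d_i\le1$, and $\Pi=1$. \hfill$\square$

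\subsection{The entropy of the ensemble with given links between classes}

We now prove the Theorem. Let $\P_0$ be the uniform law on networks that satisfy only constraint {\it ii)}. Let $D_q$ be the event that all nodes of $V_q$ have degree $k_q$. Then
\be
Z(A)=\prod_{q\le q'}\binom{M_{qq'}}{A_{qq'}}\prod_q\theta_q,\qquad\theta_q=\P_0(D_q|D_1,\dots,D_{q-1}).
\ee
Fix $q$, and write $n=n_q$ and $k=k_q$. We must show that
\be
|\ln\theta_q-n\Psi(p^q)|\le C\ln(1+nk).
\label{goal}
\ee
The case $k=0$ is trivial, so let $k\ge1$.

For $j\notin V_q$, let $c_j$ be the number of neighbors of $j$ in $V_q$. The earlier events $D_{q'}$ are determined by $c$ and by the links that do not touch $V_q$. Given these data, $D_q$ has probability $f(c)$ with $\ell=A_{qq}$. Thus
\be
\theta_q=\E_0[f(c)|D_1,\dots,D_{q-1}].
\label{theta}
\ee
In particular all the conditioning events have positive probability. If $n<n_0$, then $(1+nk)^{-n_0}\le\theta_q\le1$, and (\ref{goal}) follows from Lemma 1(a).

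{\em Lower bound.} Group the columns of $(c,c')$ by class, with the auxiliary columns as one more group. The group totals are fixed by $A$. Averaging $p=(c,c')/n$ in each group therefore always gives $p^q$. Lemmas 3 and 2 show that $\phi(c,c')\ge e^{n\Psi(p^q)}$ for every $(c,c')$.

By (\ref{g}), (\ref{theta}) and Lemma 4, $\theta_q\ge e^{n\Psi(p^q)}/C$ for $n\ge n_0$. If $A_{qq}=0$, then $\theta_q\ge e^{n\Psi(p^q)}$ for every $n$. This proves the last assertion of the Theorem.

{\em Upper bound.} Let $n\ge n_0$. If an event $D$ has conditional probability $F(\zeta)>0$ given a variable $\zeta$, then $\E[1/F(\zeta)|D]=1/\P(D)$. Jensen's inequality gives $\ln\P(D)\le\E[\ln F(\zeta)|D]$. We apply this to (\ref{theta}), use Lemma 4, and apply it again to (\ref{g}). The result is
\be
\ln\theta_q\le C+\E\ln\phi(c,c').
\ee
Here $c$ is drawn from $\P_0(\cdot|D_1,\dots,D_q)$. Given $c$, the vector $c'$ is drawn from the auxiliary model conditioned on all row sums being $k$. Lemmas 3 and 2 now give
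\be
\ln\theta_q\le n\Psi(p^q)+C\ln(1+nk)+C\ln(1+k)\,\frac{n\,\E\|p-p^q\|_2^2}{\sigma^2(p^q)}.
\label{almost}
\ee

To bound the last term, take a group $B$ of columns with density $\bar p$, and write $c_j$ for their sums. For $j,j'\in B$, let $y_{jj'}$ be the number of rows in which the two columns differ. If $B$ is a class $V_{q'}$, apply the exchange to the nodes $j,j'$, whose degrees are equal for $q'<q$ and free for $q'>q$. If $B$ is the auxiliary group, apply it to the two columns, where the signs are independent. In every case (\ref{signs}) gives $\E(c_j-c_{j'})^2\le\E y_{jj'}$.

If row $i$ has $b_i$ ones in $B$, then
\be
|B|\,\E\sum_{j\in B}(c_j-n\bar p)^2\le\E\sum_{j<j'}y_{jj'}=\E\sum_ib_i(|B|-b_i)\le n|B|^2\bar p(1-\bar p).
\ee
The last step uses concavity and $\sum_ib_i=n|B|\bar p$. Summing over the groups gives $n\E\|p-p^q\|_2^2\le\sigma^2(p^q)$. With (\ref{almost}) this proves (\ref{goal}) and the Theorem. \hfill$\square$

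\medskip
The order of the error in (\ref{main}) is attained, even for joint degree matrices. Take $n_q=n=4Q$ and $k_q=q$, with links only inside the classes. Then $\Psi(p^q)=\ln\binom{n-1}q-(n-1)h(q/(n-1))$. Applying (\ref{LW}) to each regular graph and using Stirling's formula gives
\be
\ln Z(A)-S(A)=\frac12\sum_q\ln(n_qk_q)+O(Q).
\ee

\subsection{The entropy of ensembles with given nearest neighbor connectivity or community structure}

Let the nodes have arbitrary prescribed degrees and one of $F$ features. Take as classes the $Q$ pairs (feature, degree) that occur. The average nearest neighbor connectivity $k_{nn}(k)$ is a function of the table $A$. So are the numbers of links between communities. If the feature is a position in space, so are the numbers of links in each distance interval.

Any nonempty ensemble defined by such constraints is a disjoint union of our ensembles, over a set ${\cal A}$ of at most $(1+L)^{Q(Q+1)/2}$ admissible tables. Since (\ref{main}) is uniform in $A$, its entropy is
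\be
N\Sigma=\ln\sum_{A\in{\cal A}}e^{S(A)}+O(Q\ln(1+L))=\max_{A\in{\cal A}}S(A)+O(Q^2\ln(1+L)).
\label{general}
\ee

Suppose that the number of nodes of degree at least $k$ is $O(Nk^{1-\gamma})$, with $\gamma>2$. Counting separately the classes of degree below and above $(N/F)^{1/\gamma}$ gives $Q=O(F^{1-1/\gamma}N^{1/\gamma})$. For bounded $F$ the two errors in (\ref{general}) are $O(N^{1/\gamma}\ln N)$ and $O(N^{2/\gamma}\ln N)$. Both are subextensive for every $\gamma>2$, with hubs up to the natural cutoff $N^{1/(\gamma-1)}$.

\section{Directed networks}

A directed network in which self-links are allowed is a bipartite network between an outgoing and an incoming copy of the nodes. Suppose that the in-degree and the out-degree are constant on each of $Q$ classes, and that the number of links from each class to each class is given. The Theorem then applies with $2Q$ classes and no internal links. Hence
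\be
S(A)\le\ln Z(A)\le S(A)+O(Q\ln(1+L)).
\ee

\section{The Gaussian and Poisson limits}

Put $\alpha_q=\sigma^2(p^q)$ and $\alpha_{qq'}=M_{qq'}p_{qq'}(1-p_{qq'})$. For our ensemble the saddle point formula of Ref.~\cite{B} reads
\be
N\Sigma\simeq\sum_{q\le q'}M_{qq'}h(p_{qq'})-\frac12\sum_qn_q\ln(2\pi\alpha_q)-\frac12\sum_{q<q'}\ln(2\pi\alpha_{qq'}),
\label{Gauss}
\ee
where pairs with $\alpha_{qq'}=0$ are left out. It replaces $\Psi$ by a Gaussian term, whereas the formulas for sparse networks use a Poisson term.

\medskip\noindent{\bf Proposition.} {\em If $\sigma=\sigma(p)\ge1$, then $\Psi(p)=-\frac12\ln(2\pi\sigma^2)+O(1/\sigma)$. If $k\ge1$ and $\max_jp_j\le1/2$, then
\be
0\le\Psi(p)-\ln\frac{k^ke^{-k}}{k!}\le2\max_jp_j .
\label{Poisson}
\ee}

\noindent{\em Proof.} A Bernoulli sum with integer mean $k$ and variance $V$ equals $k$ with probability $(2\pi V)^{-1/2}+O(1/V)$ \cite{Pitman}. Choosing $x_j=p_j/(1-p_j)$ in (\ref{H}) bounds $\Psi$ from above by the logarithm of such a probability, with $V=\sigma^2$. Equation (\ref{tilt}) gives a lower bound of the same form, with $V=\Var\,T$. Since $\pi$ is the mixture over $T$ of the conditional inclusion probabilities,
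\be
|V-\sigma^2|\le\|\pi-p\|_1\le\E|T-k|\le\sqrt V .
\ee
This proves the first statement for large $\sigma$. For bounded $\sigma$, the variance $V$ is bounded, and the proof of Lemma 1(a) gives $\Psi=O(1)$.

For the second statement put $\chi(t)=t^te^{-t}/t!$. The vector with $m$ entries $k/m$ has $e^\Psi=\chi(k)\chi(m-k)/\chi(m)$. Padding $p$ with zeros, averaging by Lemma 2 and letting $m\to\infty$ gives the lower bound.

Let $b=\lfloor1/\max_jp_j\rfloor\ge2$. After padding, $p$ is majorized by the vector with $kb$ entries $1/b$. Lemma 1(d) says that $\Psi$ is Schur-convex. Stirling's formula then gives $\Psi(p)-\ln\chi(k)\le-\frac12\ln(1-1/b)\le2\max_jp_j$. \hfill$\square$

\medskip
Together with the Theorem and Stirling's formula, the Proposition proves (\ref{Gauss}) whenever all $\alpha_q\ge1$, with the error
\be
O\Big(\sum_qn_q\alpha_q^{-1/2}+\sum_{\alpha_{qq'}>0}\alpha_{qq'}^{-1}+Q\ln(1+L)\Big).
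\ee

With hubs, neither limit need apply. Take $n$ nodes of degree one, attached to two hubs of degrees $\rho n$ and $(1-\rho)n$. Then $Z=\binom n{\rho n}$, and the canonical entropy is $2nh(\rho)$. Each node of degree one has $\Psi=-h(\rho)$, so (\ref{S}) gives the correct value up to $O(\ln n)$.

The Gaussian term is instead $-\frac12\ln[4\pi\rho(1-\rho)]$, and the Poisson term is $-1$. The logarithm of the exact canonical probability of having degree one is $\ln[\rho^2+(1-\rho)^2]$. At $\rho=1/3$ these three values are about $-0.51$, $-1$ and $-0.59$, while $-h(\rho)\approx-0.64$. Each of them gives an extensive error.

\section{Conclusions}

We have obtained the entropy of the networks with any given joint degree matrix, and more generally with given links between any classes of constant degree. The error is logarithmic per class, although the number of constraints on the links grows as the square of the number of classes. Each degree constraint contributes the single-node term $\Psi$. This term is Gaussian when the degree fluctuates strongly in the canonical ensemble, and Poisson when all links are unlikely.

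For communities with heterogeneous degrees, and for given $k_{nn}(k)$, the result (\ref{general}) still contains a sum or a maximum over integer tables. Weighted networks, directed networks without self-links, and spatial networks in which all nodes have distinct positions are not covered. It would be interesting to find the corresponding single-node terms for these ensembles.

\end{document}
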